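# Onset and fractal dimension of chaotic scattering for a guided matter wave probe

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse a monomode guided matter wave that meets an off-centre Gaussian well. We prove that the classical scattering becomes chaotic as soon as the atom is turned back, whatever the depth and offset of the well. For a deep well this happens at the velocity $2\omega_\perp|d|$, where $\omega_\perp$ is the guide frequency and $d$ the offset. Next to every threshold, the boundary between reflection and transmission has Hausdorff dimension at least $1/3$, and this dimension tends to one for slow atoms. The quantum transmission switches between zero and one at least $\hbar^{-D/2}$ times for every $D$ below these bounds. For slow atoms this exponent is asymptotically optimal.

---

Guided atom lasers make it possible to send a single transverse mode onto a potential with complex classical dynamics. Gattobigio, Couvert, Georgeot and Guéry-Odelin [1] used one to probe a localized attractive potential (LAP) placed off the guide axis, and observed a transition to chaos as its power was raised. Their simulations gave a dimension close to 0.9 for the boundary between output channels, and an exponential distribution of trapping times. Similar behaviour was later found in crossed guides [2], where the outcome becomes less predictable at low velocity [3]. The evidence in these works is experimental and numerical.

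In this article, we prove that the transition occurs, locate it for deep wells, and bound the dimension of the boundary. We then show how much of this fractal a quantum probe resolves. The key point is that the failure of direct transmission already forces chaos, through conservation of phase space area. No weak coupling or transversality hypothesis is needed.

The geometry resembles the Sitnikov problem, and the comparison of capture and escape regions of equal area goes back to Alekseev and Moser [4]. In that setting, full Hausdorff dimension is known for generic parameters in certain open sets, by arguments that start from a computed separatrix splitting [5]. Our bounds are weaker at fixed velocity, but they hold at every threshold and for a single incident trajectory. Multiple-bounce windows for a particle coupled to an oscillator were described by asymptotic maps in [6], and a critical velocity was established at weak coupling in [7]. Dimension one was proposed for nonhyperbolic scattering in [8]. We also borrow the path-crossing approach to horseshoes [9], and the idea that strong twist produces sets of large dimension [10].

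We consider a planar harmonic guide with a Gaussian LAP of waist $w_{\rm LAP}$, and no atom-atom interactions. We set the mass and $\omega_\perp$ to one and measure lengths in units of $w_{\rm LAP}/\sqrt2$. With $a=x+ip_x$ and $p=p_z$,

$$H=\tfrac12|a|^2+\tfrac12p^2-g(x)\phi(z),\qquad g=Ue^{-(x-d)^2},\qquad \phi=e^{-z^2},\tag{1}$$

$$\dot a=-ia+ig'\phi,\qquad \dot z=p,\qquad \dot p=-2zg\phi .\tag{2}$$

The classical *probe* is the trajectory with $a\to0$ and $p\to v>0$ as $t\to-\infty$. It has energy $E=v^2/2$ and depends smoothly on $(U,d,v)$.

The longitudinal force always points to $z=0$. A trajectory is therefore a succession of *legs*, each joining $z=0$ to an outer end $z_*$, which is a turning point or infinity. A star denotes values at that end. An escaping atom is transmitted if its number $N$ of crossings of $z=0$ is odd, and reflected if $N$ is even.

Unless stated otherwise, constants $c,C$ depend only on a range $0<U_1\le U\le U_2$, $|d|\le d_1$, $0<v\le v_1$. The symbol $\asymp$ means equality up to such constants. Energy conservation bounds $a$ and $p$, so $g\asymp1$. Integrating $d(p^2/2)=g\,d\phi$ along a leg gives

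$$p^2-p_*^2\asymp\phi-\phi_*,\qquad \sqrt\phi\,|dt|\le C\left[1+(z_*^2-z^2)^{-1/2}\right]|dz|.\tag{3}$$

On the part of a leg beyond $|z|=Z$, it follows that $\int\phi^s dt\le C\phi(Z)^{s-1/2}$ for $s=3/4$ and $s=1$. In particular $|a|$ changes there by at most $C\sqrt{\phi(Z)}$.

Hence the value $A$ of $|a|$ at the end of the probe's first outgoing leg exists and is continuous in $(U,d,v)$. It satisfies $A^2=v^2-p_*^2+2g\phi_*$. The atom is transmitted directly if $A<v$, reaches infinity with zero speed if $A=v$, and turns back if $A>v$.

**Theorem 1.** *(a) If $d=0$ or $U\le v^2/2$, then $A<v$.*

*(b) For any $B>0$, uniformly in $|d|\le B$ and $0<v\le B$,*

$$A=2|d|\left[1+O\big((\ln U)^{-1/2}\big)\right]\qquad (U\to\infty).\tag{4}$$

*Proof.* (a) For $d=0$ we have $a\equiv0$. In general $|g'|\le U\sqrt{2/e}$, and $p\ge\sqrt{v^2-|a|^2}$ as long as $|a|<v$. Thus $\sqrt{v^2-|a|^2}\,d|a|\le U\sqrt{2/e}\,\phi\,dz$. Reaching $|a|=v$ requires $\pi v^2/4\le U\sqrt{2\pi/e}$, hence $U>v^2/2$.

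(b) Here constants depend only on $B$, and we take $d\ne0$. Put $X=x-d$, $r^2=X^2+z^2$, $q=2Ue^{-r^2}$ and $\ell=zp_x-Xp$. Define $R$ by $Ue^{-R^2}=9B^2$. Then

$$\dot p=-qz,\qquad \Big|\frac{d|a|}{dt}\Big|\le q(|a|+|d|),\qquad \dot\ell=-xz,\qquad \dot r^2=v^2+q-x^2-\frac{\ell^2}{r^2}.$$

Until the atom first enters the disc $r\le R$, both $a$ and $p$ are bounded. So $z\le-R+O(1/R)$, and the first equation gives $\int q\,dt=O(1/R)$. The atom therefore enters with $a=O(d/R)$ and $\ell=O(d)$.

Inside the disc, assume provisionally that $|x|\le3|d|$ and $\ell=O(d)$. For large $U$ we then have $q/4\le\dot r^2\le Cq$ in the ring $1\le r\le R$. The ring is traversed, inwards or outwards, in a time $O(1/R)$. Meanwhile $\ell$ changes by $O(d)$, and the polar angle changes by at most $\int|\ell|\,dr/(r^2|\dot r|)=O(d/R^3)$.

For $r\le1$ the speed is of order $\sqrt U$. The coordinate $\xi$ perpendicular to the radius of entry obeys $\ddot\xi+q\xi=O(d)$, with $\xi=0$ and $\dot\xi=O(d)$ initially. Hence $\dot\xi=O(d)$ over times $O(U^{-1/2})$. The unit disc is crossed in such a time, with $\xi=O(d/\sqrt U)$.

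The whole path thus stays within $O(d/R^2)$ of a diameter, with $p>0$. This confirms the provisional bounds. The atom leaves with $X=d\,[1+O(1/R)]$ and $p_x=(\ell+Xp)/z=O(d/R)$. On the rest of the leg $\int q\,dt=O(1/R)$ again, which gives (4). ∎

A deep LAP thus inverts the transverse position about its own centre.

Call a *scan* any Lipschitz path $\lambda\mapsto(U,d,v)$. Call $\lambda_c$ a *threshold* if $A=v$ there and $A>v$ at points arbitrarily close to it. By continuity, every scan that contains one directly transmitted atom and one reflected atom has a threshold.

By Theorem 1, raising the power from zero leads to a threshold whenever $v<2|d|$. At a fixed large depth, scans of the offset or of the velocity have thresholds at $v\simeq2|d|$, with $v$ as small as we wish. Let $\mathcal B$ be the set of $\lambda$ that are limits of both reflected and transmitted values.

**Theorem 2.** *Let $J$ be any neighbourhood of a threshold $\lambda_c$.*

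*(a) For every $N\ge2$, $J$ contains an open window of escape after exactly $N$ crossings, and $\dim_H(\mathcal B\cap J)\ge1/3$. At $\lambda_c$, the energy surface carries an invariant measure with a positive Lyapunov exponent.*

*(b) For every $D<1$ there is $v_0>0$, depending only on $D,U_1,U_2,d_1$, such that $\dim_H(\mathcal B\cap J)>D$ whenever $v(\lambda_c)\le v_0$.*

*(c) For every $\eta>0$ and all large $t$, the values $\lambda\in J$ for which the first two crossings are separated by a time longer than $t$ have measure at least $t^{-2-\eta}$.*

The proof separates the passage through the well from the slow excursions in its tails. We need two preliminary estimates.

The first controls nearby trajectories. Let $\nu=(1+|z|)\sqrt\phi$. By (2), the size of an infinitesimal variation,

$$y=|\Delta a|+|\Delta z|+|\Delta p|/\nu+|\Delta U|+|\Delta d|,$$

obeys $|\dot y|\le(C\nu+|\dot\nu|/\nu)\,y$. By (3), the coefficient has integral $O(1+Z^2)$ over the part of a leg in $|z|\le Z$. So, over at most two legs within $|z|\le Z$, the flow $\Phi$ satisfies

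$$\|D\Phi\|\le e^{C(1+Z^2)}.\tag{5}$$

The second is a Birkhoff normal form for large $|z|$. Give the weight $l+2m$ to a term $f(x,p_x)z^jp^l\phi^m$ with $m\ge1$ and $f$ analytic. A Poisson bracket with $p^2/2$ raises the weight by one. The bracket of terms of weights $k$ and $k'$ has weight at least $k+k'-1$, and has $m\ge2$.

The part of weight $k$ with zero average over the phase of $a$ is removed by a generating function of the same weight and zero average. This creates only terms of higher weight, and those with $m=1$ again have zero average. For any $\kappa$, finitely many such steps give a canonical transformation after which

$$H=K+W,\qquad K=I+\tfrac12p^2-\bar g(I)\phi+K_1(I,z,p),\qquad I=\tfrac12|b|^2.\tag{6}$$

Here $b$ is the new transverse amplitude, and we keep the names $z,p$. The function $\bar g$ is the phase average of $g$, and $K_1$ is a finite sum of terms with $m\ge2$. The remainder $W$ and its first two derivatives are $O(\phi^{3/4}\rho^\kappa)$, where $\rho=|p|+\sqrt\phi$; the factor $\phi^{3/4}$ absorbs the powers of $z$. The transformation is $O(\phi^{3/4})$-close to the identity in $C^2$. It commutes with time reversal and with the reflection of $z$, so $K$ is even in $p$.

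We now fix a small $\epsilon>0$, choose $\kappa$ large in terms of $\epsilon$, and introduce an energy scale $\delta\to0$. We define $Z$ and $L$, and restrict $v$, by

$$\phi(Z)=\delta^\epsilon,\qquad L=\delta^{-C_0\epsilon},\qquad v^2\ge\delta L^8 .$$

The constant $C_0\ge1$ is fixed below. Neither it nor the constant in (5) depends on $\epsilon$; other constants now may. We call $|z|\ge Z$ the *tail*, and write $u=I-E$.

**Lemma 1.** *(i) Suppose that a stay in the tail has $p_*=0$, or begins with $|u|\le3\delta$. Then, throughout the stay,*

$$b(t)=e^{-i[t+O(1)]}\left[b(0)+O(\delta^{10})\right].$$

*The atom escapes with nonzero speed if initially $-3\delta\le u\le-\delta/2$.*

*(ii) The incoming probe has $|b|\le v/2$ at $z=-Z$.*

*(iii) An atom that enters the tail with $\delta\le u\le2\delta$ returns after a time $(1+o(1))\Theta$, with amplitude $G(b)$, where*

$$G(b)=be^{-i\Theta(u)}+O(\delta^{10}),\qquad \Theta=\frac{(1+o(1))\,\pi}{\sqrt{2u\ln(1/\delta)}},\qquad \|DG\|\le Cv^2\delta^{-3/2}.\tag{7}$$

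*Proof.* From (6),

$$\dot b=-i(\partial_IK)\,b+O(\phi^{3/4}\rho^\kappa),\qquad \partial_IK=1+O(\phi),$$

and $\int\phi^{3/4}dt=o(1)$ in the tail. In case (i), $\rho=O(\delta^{\epsilon/2})$, by (3) and because $|p|$ decreases outwards. This gives the formula for $b(t)$.

At the outer end, $H=E$ gives $u=-p_*^2/2$ at infinity and $u=(1+o(1))\bar g\phi_*$ at a turning point. The assertion about escape follows. It also follows that in case (iii) the atom turns back, with $\phi_*\asymp\delta$.

For (ii), $b\to0$ in the past and $\rho\le C(v+\delta^{\epsilon/2})$. Hence $|b|=o(1)\,(v+\delta^{\epsilon/2})^\kappa\le v/2$.

For (iii), first drop $W$. Then $I$ is conserved and $p$ decreases from $p_Z\asymp\delta^{\epsilon/2}$ to $-p_Z$. We have $\bar g\phi=(1+o(1))(u+p^2/2)$ and $\partial_zK=(1+o(1))\,2z\bar g\phi$. The amplitude therefore rotates by

$$\Theta=\int_{-p_Z}^{p_Z}\frac{\partial_IK}{\partial_zK}\,dp=(1+o(1))\int_{-p_Z}^{p_Z}\frac{dp}{z\,(2u+p^2)} .$$

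Put $p=\sqrt u\,s$. Then $z^2/\ln(1/\delta)$ is at least $\epsilon$ and tends to one at fixed $s$. Dominated convergence gives the stated value of $\Theta$.

At fixed $p$, we have $\partial z/\partial I=-\partial_IK/\partial_zK=O(1/z\phi)$. The logarithmic derivative of the integrand with respect to $I$ is thus $O(1/\phi)=O(1/\delta)$. The endpoints contribute $O(\delta^{-3\epsilon/2})$. So $|\Theta'|\le C\delta^{-3/2}$, and the rotation map has derivative at most $1+|b|^2|\Theta'|\le Cv^2\delta^{-3/2}$.

Now restore $W$. The true excursion lasts less than $1/\delta$ by (3). By (5), its linearized flow is bounded by a power of $1/\delta$ that does not depend on $\kappa$. The section $z=Z$ is crossed at a speed of order $\delta^{\epsilon/2}$. On the other hand, $W$ and its first two derivatives are $O(\delta^{\kappa\epsilon/2})$. For large $\kappa$, variation of constants shows that the two return maps, their first derivatives and the return times differ by $O(\delta^{10})$. ∎

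We turn to the passage through the well. An atom of energy $E$ that enters at $z=-Z$ with $|b|\le v(1+L^{-2})$ has $p\ge c\delta^{\epsilon/2}$. Let $\Psi(b)$ be its value of $a$ at $z=0$. This Poincaré map is injective and preserves area. By (5), we can fix $C_0$ so that $\|D\Psi\|\le L$. Since the Jacobian is one, also $\|D\Psi^{-1}\|\le L$.

By time reversal and reflection, an atom that reaches $z=Z$ with amplitude $b$ left $z=0$ with $a=\Psi^*(b):=\overline{\Psi(\bar b)}$. The passage from $-Z$ to $Z$ is therefore $P=(\Psi^*)^{-1}\circ\Psi$, and $\|DP\|\le L^2$ wherever it is defined.

**Lemma 2.** *At a threshold, let $\sigma=v/L^5$. There is an arc $\gamma=\{ve^{i\theta}:\theta_1\le\theta\le\theta_2\}$, with $\theta_2-\theta_1<2\pi$, that $P$ maps into the annulus $v-\sigma\le|b|\le v+\sigma$. Its two endpoints are mapped to different boundary circles.*

*Proof.* Let $S_r$ and $S_r^*$ be the images of the disc $|b|<r$ under $\Psi$ and $\Psi^*$. Both are Jordan domains of area $\pi r^2$.

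By Lemma 1, the probe enters with $|b_0|\le v/2$ and leaves with $|b_1|=v+O(\delta^{10})$. Moreover $\Psi(b_0)=\Psi^*(b_1)$. The domain $S_v$ contains the disc of radius $v/2L$ about this point. It therefore contains the image under $\Psi^*$ of the disc of radius $v/4L^2$ about $b_1$.

That last disc straddles the annulus. So $S_v$ meets $S^*_{v-\sigma}$, and it also has a part of area at least $cv^2/L^4$ outside the closure of $S^*_{v+\sigma}$.

If $\partial S_v$ missed the connected set $S^*_{v-\sigma}$, that set would lie inside $S_v$. We would then have

$$\pi v^2\ge\pi(v-\sigma)^2+cv^2/L^4,$$

which is false for large $L$. If $\partial S_v$ lay in the closure of $S^*_{v+\sigma}$, so would $S_v$, which is also false. The curve $\partial S_v$ therefore runs from inside $S^*_{v-\sigma}$ to outside $S^*_{v+\sigma}$. A piece of it joining the two boundaries gives $\gamma$. ∎

*Proof of Theorem 2.* Define

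$$Q=\{re^{i\theta}:\ |r-v|\le3\delta/v,\ \ \theta_1\le\theta\le\theta_2\}.$$

Every point of $Q$ lies within $3v/L^8$ of $\gamma$. So $P$ is defined on $Q$, and it maps each point to within $\sigma/2$ of the image of its radial projection on $\gamma$.

Since $v\sigma\ge\delta L^3$, one of the sides $\theta=\theta_1,\theta_2$ is sent to $u<-\delta$ and the other to $u>2\delta$. Any two points of $Q$ are joined by a path of length $O(v)$, so a continuous determination of $\arg P$ varies by $O(L^2)$ on $Q$.

We keep $Q$ fixed and shrink $J$ to a compact interval on which these statements persist and $v$ varies by less than $\delta^{10}$. A path in $J\times Q$ is called *crossing* if it joins the two sides of $Q$.

Identify the two tails by reflection. The return map $F=G\circ P$ is defined where $\delta\le u(P(b))\le2\delta$. Its modulus is within $3\delta/v$ of $v$, and it has the continuous argument $\vartheta=\arg P-\Theta+o(1)$.

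Every crossing path has a piece on which $u(P(b))$ runs from $\delta$ to $2\delta$. By (7), $\Theta$ changes along it by at least $c/\sqrt{\delta\ln(1/\delta)}$, which is much larger than $L^2$. So $\vartheta$ sweeps

$$n=\lceil\delta^{-1/2+\epsilon}\rceil$$

translates of $[\theta_1,\theta_2]$ by multiples of $2\pi$. These translates can be chosen the same for all paths. Let $Q_1,\dots,Q_n\subset J\times Q$ be the disjoint compact sets on which $\vartheta$ lies in them. We have shown:

(∗) *For each $j$, every crossing path has a piece in $Q_j$ that $F$ maps to a crossing path. It also contains a point with $u(P(b))=-\delta$, near which the atom escapes.*

On the sets $Q_j$, Eq. (7) gives

$$\|D_bF\|\le\Lambda/4,\qquad \Lambda=L^3v^2\delta^{-3/2}.\tag{8}$$

The probe supplies a first crossing path. Indeed, $J$ contains an interval on which $A>v$ and which has $A=v$ at one endpoint. As $\lambda$ approaches that endpoint, $\phi_*\to0$, so the first stay in the tail becomes arbitrarily long. The amplitude at the start of that stay converges to a point of modulus $v+O(\delta^{10})$. By Lemma 1(i), the returning amplitude stays within $3\delta/v$ of the circle $|b|=v$ and winds around it infinitely often. Some compact interval $J_0$ is thus mapped, in a Lipschitz way, to a crossing path.

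Iterating (∗) assigns a compact subinterval of $J_0$ to each word of length $k$ in $n$ symbols. These intervals are nested, and they are disjoint for distinct words of equal length. Each contains an escape window with $N=k+2$. Through its subintervals it contains one with $N=k+3$ as well, so it contains both reflection and transmission.

For an infinite word, the nested intervals shrink to a point or to an interval. At every level, a sibling interval containing both outcomes lies on one side of this limit. At least one endpoint of the limit therefore belongs to $\mathcal B$. Thus every infinite word is the itinerary of a point of $\mathcal B\cap J$.

Use the norm $|b|+C'|\lambda|$, with $C'$ large depending on $\delta$ and the scan. By (8), the map $(\lambda,b)\mapsto(\lambda,F)$ expands small distances on the $Q_j$ by at most $\Lambda$. The $Q_j$ are a positive distance apart. So two parameters with infinite itineraries that are closer than $c'\Lambda^{-k}$ share their first $k$ symbols, for some $c'>0$.

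An interval of length $s$ therefore accounts for a set of words of Bernoulli measure $O(s^{\ln n/\ln\Lambda})$. Any cover of $\mathcal B\cap J$ must account for all words. Hence

$$\dim_H(\mathcal B\cap J)\ge\frac{\ln n}{\ln\Lambda}>D_*:=\frac{\ln n}{\ln 2\Lambda}.\tag{9}$$

For (a), keep $v$ fixed and let $\delta\to0$. Then $D_*\to(\frac12-\epsilon)/(\frac32+3C_0\epsilon)$, which tends to $1/3$ as $\epsilon\to0$.

For (b), choose $\delta$ by $v^2=\delta L^8$, so that $\Lambda=L^{11}\delta^{-1/2}$. As $v\to0$, $D_*\to(\frac12-\epsilon)/(\frac12+11C_0\epsilon)$, which tends to $1$ as $\epsilon\to0$.

At fixed $\lambda=\lambda_c$, property (∗) gives a compact forward invariant set that factors onto the full shift on $n$ symbols. Its topological entropy is at least $\ln n$. The variational principle and Ruelle's inequality [11] then give an invariant measure with a positive Lyapunov exponent.

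For (c), fix an interval of the original $J$ on which $A>v$ and which ends at a point where $A=v$. Next to that point, the value of $u$ with which the probe first enters the outgoing tail rises from $O(\delta^{10})$ to above $2\delta$. By (5), this value is Lipschitz in $\lambda$ with constant $O(\delta^{-C\epsilon})$, where $C$ does not depend on $\epsilon$. So $\delta\le u\le2\delta$ on an interval of length at least $c\delta^{1+C\epsilon}$. There the excursion lasts longer than $t=\delta^{-1/2+\epsilon}$, by (7). Taking $\epsilon$ small proves (c). ∎

For every sufficiently large fixed depth, *the boundary between reflection and transmission in the $(d,v)$ plane therefore has Hausdorff dimension exactly two*. Indeed, for any $D<1$, Theorems 1 and 2(b) show that its slices at all small $v$ have dimension above $D$. A planar set with such slices over an interval has dimension at least $1+D$ [12].

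We now ask how much of this structure a matter wave detects. From here on, $\hbar$ denotes Planck's constant in our units. We launch the transverse ground state with a Gaussian longitudinal envelope,

$$\psi_0=(\pi\hbar)^{-1/2}\exp\left[-\frac{x^2+(z+z_\hbar)^2}{2\hbar}+\frac{iv(z+z_\hbar)}{\hbar}\right],\qquad z_\hbar=\left(\ln\frac1\hbar\right)^{2/3}.$$

Note that $\phi(z_\hbar)=O(\hbar^\infty)$, meaning smaller than every power of $\hbar$. Let $T_\hbar(\lambda)$ be the upper limit, as $t\to\infty$, of the probability of finding the atom in $z>0$.

**Theorem 3.** *Let $J$ be a neighbourhood of a threshold. Take any $D<1/3$, or any $D<1$ if $v(\lambda_c)\le v_0$ as in Theorem 2(b). For small $\hbar$, $T_\hbar$ switches between $O(\hbar^\infty)$ and $1-O(\hbar^\infty)$ at least $\hbar^{-D/2}$ times in $J$. In a scan of $v$ alone over a bounded interval, it switches at most $C\hbar^{-1/2}$ times.*

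The count follows classical escape routes up to the Ehrenfest time, in the spirit of the heuristic count of short-lived resonances in [13].

*Proof.* Let $\varphi_Y$ be the coherent state at the phase space point $Y$, and put

$$\Pi_\Omega=(2\pi\hbar)^{-2}\int_\Omega|\varphi_Y\rangle\langle\varphi_Y|\,dY,\qquad 0\le\Pi_\Omega\le1 .$$

Say that $\psi$ is *carried* by $\Omega$ if $\|(1-\Pi_\Omega)\psi\|=O(\hbar^\infty)$.

We use the standard propagation theorem [14] for potentials whose derivatives of order two and higher are bounded. For bounded times, the evolution of $\varphi_Y$ is a polynomial times a Gaussian of width $O(\sqrt\hbar)$, centred in phase space at $\Phi^t(Y)$. This holds up to any prescribed power of $\hbar$ in norm, uniformly in $Y$.

Fix a small $\eta>0$. By superposition, a state carried by a small ball $\Omega$ is carried, after a bounded time, by the $\hbar^{1/2-\eta}$-neighbourhood of $\Phi^t(\Omega)$. The errors add in norm, so this step can be repeated $O(\ln 1/\hbar)$ times.

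Fix $\epsilon$ and $\delta$ so that $D_*>D$. Let $k$ be the largest integer with $(2\Lambda)^k\le\hbar^{-1/2+2\eta}$. In each of the $n^k$ intervals of level $k$, select two parameters that escape with $u=-\delta$, one with $N=k+2$ and one with $N=k+3$.

Along these trajectories, each return takes a bounded time. The linearized flow over $j$ consecutive returns is $O(\Lambda^j)$, because variations of the energy and of the arrival time only add geometric sums to (8). Fix $j$ large. A small ball about the trajectory then expands by at most $(2\Lambda)^j/2$ during each block of $j$ returns.

The rest of the flight, from $z=-z_\hbar$ to the final passage at $|z|=z_\hbar$, takes a time $O(z_\hbar)=o(\ln1/\hbar)$. It contributes an expansion factor $\hbar^{-o(1)}$.

The initial state is carried by a ball of radius $2\hbar^{1/2-\eta}$ about the classical probe. The final state is therefore carried by a ball of radius

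$$\hbar^{1/2-\eta-o(1)}(2\Lambda)^k\le\hbar^{\eta-o(1)}.$$

This ball is centred at $|z|=z_\hbar$ on the classical exit side, with outgoing momentum close to $\sqrt{2\delta}$.

It remains to check that the packet never comes back. Cut its momentum off smoothly away from zero, at a cost $O(\hbar^\infty)$, and evolve it in the bare guide. By nonstationary phase, its norm behind the plane at distance $(z_\hbar+ct)/2$ on the exit side is $O(\hbar^\infty)(1+t)^{-2}$. Beyond that plane, $\phi$ obeys the same bound. By Duhamel's formula, the true evolution differs from this one by $O(\hbar^\infty)$ for all times.

So $T_\hbar$ takes its classical value, up to $O(\hbar^\infty)$, at every selected parameter. This gives at least $n^k\ge c\,\hbar^{-(1/2-2\eta)D_*}$ switches, which exceeds $\hbar^{-D/2}$ for small $\eta$ and $\hbar$.

Finally, $\|\partial_v\psi_0\|=O(\hbar^{-1/2})$. By unitarity, $T_\hbar$ is Lipschitz in $v$ with constant $O(\hbar^{-1/2})$, which gives the upper bound. ∎

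For a deep LAP with a small offset, Theorem 1 provides a threshold at small $v$ in the velocity scan. The two bounds of Theorem 3 then have nearly the same exponent.

These results can be compared with Ref. [1]. In physical units, Eq. (4) says that the transverse amplitude saturates at $2|d|$, and that the threshold is at $v=2\omega_\perp|d|$. For $v=25$ mm/s and $\omega_\perp=2\pi\times200$ Hz, this gives $d\simeq10\ \mu$m, against the $7.5\ \mu$m inferred there at the onset of chaos. The comparison is only indicative. The experimental depth is of order one in our units, and the real guide is three-dimensional, anharmonic and longitudinally curved.

Theorem 2(b) is consistent with the large dimension 0.9 found numerically, and shows that it is not a universal exponent of model (1). Theorem 2(c) shows that, for a scan through a threshold in this model, an exponential law for the trapping times can only be transient.

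In conclusion, a single reflected trajectory in a scan that starts from direct transmission is enough to guarantee chaotic scattering of the probe. The boundary between the two outputs has dimension at least $1/3$, and it reaches full dimension in the slow limit. In that limit, the quantum probe resolves it almost down to its own velocity spread. We have not determined the exact dimension at fixed velocity, nor an explicit value of $v_0$. We also leave open whether every off-centre LAP of intermediate depth turns back sufficiently slow atoms.

---

[1] G. L. Gattobigio, A. Couvert, B. Georgeot and D. Guéry-Odelin, Phys. Rev. Lett. **107**, 254104 (2011).

[2] G. L. Gattobigio, A. Couvert, G. Reinaudi, B. Georgeot and D. Guéry-Odelin, Phys. Rev. Lett. **109**, 030403 (2012).

[3] A. Daza, B. Georgeot, D. Guéry-Odelin, A. Wagemakers and M. A. F. Sanjuán, Phys. Rev. A **95**, 013629 (2017).

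[4] V. M. Alekseev, Math. USSR Sb. **6**, 505 (1968); J. Moser, *Stable and Random Motions in Dynamical Systems* (Princeton University Press, 1973).

[5] A. Gorodetski and V. Kaloshin, arXiv:2610.25750; M. Garrido, P. Martín and J. Paradela, arXiv:2411.02761.

[6] R. H. Goodman and R. Haberman, Phys. Rev. Lett. **98**, 104103 (2007).

[7] O. M. L. Gomide, M. Guardia and T. M. Seara, arXiv:1811.03699.

[8] Y.-T. Lau, J. M. Finn and E. Ott, Phys. Rev. Lett. **66**, 978 (1991).

[9] J. Kennedy and J. A. Yorke, Trans. Amer. Math. Soc. **353**, 2513 (2001).

[10] P. Duarte, Ann. Inst. H. Poincaré C **11**, 359 (1994).

[11] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995).

[12] K. Falconer, *Fractal Geometry*, 2nd ed. (Wiley, 2003), Chap. 7.

[13] H. Schomerus and P. Jacquod, J. Phys. A **38**, 10663 (2005).

[14] G. A. Hagedorn, Ann. Phys. (N.Y.) **135**, 58 (1981); M. Combescure and D. Robert, Asymptot. Anal. **14**, 377 (1997).
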